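\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\sinc}{sinc}

\title[$A_\infty$ and $L\log L$ constants in $\R^n$]{$A_\infty$ and $L\log L$ constants in $\R^n$: an absolute leading constant, and the failure of the constant $e$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beznosova and Reznikov proved that weights on the line satisfy $[w]_{RH_1}\le e[w]_{A_\infty}$, and that $e$ is best possible. For cubes in $\R^n$ the standard arguments replace $e$ by a factor that grows with $n$. We prove that $[w]_{RH_1}\le C([w]_{A_\infty}+n\log n)$ with an absolute constant $C$. This follows from an inequality for pairs of functions, in which the term $n\log n$ has the optimal order.

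We also show that the inequality with the constant $e$ does not extend to all dimensions. For cubes it fails in every large dimension, by at least a multiple of $n\log n$. For Euclidean balls it holds if and only if $n=1$.
\end{abstract}

\maketitle

\section{Definitions and Main Results.}

A \emph{weight} is a locally integrable, almost everywhere positive function on $\R^n$. All cubes have edges parallel to the axes. The arithmetic and geometric means over a set $I$ are
$$
m_Iw=\frac1{|I|}\int_Iw\,dx,\qquad G_Iw=\exp\big(m_I\log w\big).
$$
The two constants we compare are
\begin{equation}\label{def}
[w]_{A_\infty}=\sup_I\frac{m_Iw}{G_Iw},\qquad
[w]_{RH_1}=\sup_I\, m_I\Big(\frac{w}{m_Iw}\log\frac{w}{m_Iw}\Big).
\end{equation}
The suprema run over cubes unless balls are mentioned. We call the last average the \emph{entropy} of $w$ on $I$. The letters $c,C$ denote positive absolute constants unless stated otherwise.

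\medskip
{\bf Dependence on the dimension.} For $n=1$, Beznosova and Reznikov \cite{BR1} proved that
\begin{equation}\label{BR}
[w]_{RH_1}\le e\,[w]_{A_\infty},
\end{equation}
and that $e$ cannot be lowered. In $\R^n$ the same inequality holds with some constant $C_n$, by Hyt\"onen and P\'erez \cite{HP} together with Stein's $L\log L$ theorem \cite{St}. A dyadic stopping time gives $C_n=O(n)$, and we know of no better bound in the literature.

One-dimensional estimates for Muckenhoupt weights are known to survive in $\R^n$ if one averages over rectangles \cite{BR2}, or against heat or Poisson kernels \cite{SlZ}. For cubes, Xie \cite{X} recently proved the John--Nirenberg inequality with absolute constants. Applied to $\log w$, it controls powers of $w$ above the first only when $\log w$ has small BMO norm. Our first result concerns the opposite range.

\begin{theorem}[Main result 1: an absolute leading constant]\label{T1}
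For every $n$ and every weight on $\R^n$,
$$
[w]_{RH_1}\le C\big([w]_{A_\infty}+n\log n\big).
$$
\end{theorem}

So the linear bound is dimension free once $[w]_{A_\infty}\ge n\log n$. We prove a local statement with a weaker hypothesis.

\begin{theorem}\label{T2}
Let $J\subset\R^n$ be a cube. Let $f,s\ge0$ satisfy $m_Jf=1$ and
\begin{equation}\label{hyp}
m_If\le(m_Is)^2\quad\text{for all cubes }I\subset J.
\end{equation}
Then
\begin{equation}\label{two}
m_J(f\log f)\le C\big(m_J(s^2)+n\log n\big).
\end{equation}
The term $n\log n$ has the optimal order: for each $n$ there is such a pair with $m_J(s^2)\le Cn$ and $m_J(f\log f)\ge\frac16n\log n-Cn$.
\end{theorem}

Theorem \ref{T1} is the case $f=w/m_Jw$, $s^2=[w]_{A_\infty}f$, since then $m_If\le(G_Is)^2\le(m_Is)^2$.

The proof of \eqref{two} is in Section \ref{s:upper}. It averages over translates of the dyadic grid, a device that goes back to Garnett and Jones \cite{GJ}, and uses Bonami's hypercontractive inequality \cite{Bo}. Hypercontractivity is also what controls the jumps of averages in \cite{X}, where it is combined with subdivisions by different primes.

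\medskip
{\bf The constant $e$.} The natural next question is whether \eqref{BR} itself holds in every dimension. It does not.

\begin{theorem}[Main result 2: failure of the constant $e$]\label{T3}\

(a) For every $n$ there is a weight on $\R^n$, bounded above and away from zero, with
$$
[w]_{RH_1}\ge e\,[w]_{A_\infty}+\tfrac16\,n\log n-Cn.
$$
In particular, \eqref{BR} fails for cubes in all large dimensions.

(b) Let the suprema in \eqref{def} run over Euclidean balls. For every $n\ge2$ there are $c_n>0$ and weights with arbitrarily large finite $RH_1$ constant such that
$$
[w]_{RH_1}\ge(e+c_n)\,[w]_{A_\infty}.
$$
\end{theorem}

\begin{remark}
We leave three questions about cubes open. The first is whether \eqref{BR} holds in small dimensions such as $n=2$. The second is whether $[w]_{RH_1}\le(e+o(1))[w]_{A_\infty}$ for fixed $n$ as $[w]_{A_\infty}\to\infty$. The third is whether the term $n\log n$, which is needed in Theorem \ref{T2}, can be dropped from Theorem \ref{T1}.
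\end{remark}

{\bf From pairs of functions to weights.} Both parts of Theorem \ref{T3} come from the following lemma. In it $I$ and $J$ are either all cubes or all balls, and the constants \eqref{def} refer to the same family.

\begin{lemma}\label{pair}
Let $f\ge0$ and $v\ge1$ be bounded functions on $\R^n$, and let $Q>1$. Suppose that
\begin{equation}\label{cond}
3\,m_If\le G_Iv\quad\text{and}\quad 3\,m_Iv\le Q\,G_Iv\qquad\text{for all }I.
\end{equation}
Suppose also that $m_Jf=1$, and put $E=m_J(f\log f)$, $V=m_Jv$. Then there is a weight, bounded above and away from zero, with $[w]_{A_\infty}<Q$ and
$$
[w]_{RH_1}\ge eQ+\frac{E-eV}{1+V/Q}-\log Q-5.
$$
\end{lemma}

Its proof, in Section \ref{s:pair}, is a variant of the homogenization used on the line by Stolyarov and Zatitskiy \cite{StZ}, who credit the idea to Nazarov.

\section{Applications.}

In \cite{BR1} Gehring's lemma is reduced to its limiting case by estimating $[u^p]_{RH_1}$ for $u\in RH_p$, at the cost of a factor $6^n$. For $p=2$, put $[u]_{RH_2}=\sup_I(m_Iu^2)^{1/2}/m_Iu$. Theorem \ref{T2} with $f=u^2/m_J(u^2)$ and $s=[u]_{RH_2}\sqrt f$ gives
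$$
[u^2]_{RH_1}\le C\big([u]_{RH_2}^2+n\log n\big).
$$
The dimension also becomes an additive term in the reverse H\"older exponent. The exponent in \cite{HPR}, which is stated for the Fujii--Wilson constant, carries a factor $2^{-n}$.

\begin{corollary}
If $\varepsilon=c/([w]_{A_\infty}+n\log n)$, then $m_J(w^{1+\varepsilon})\le4(m_Jw)^{1+\varepsilon}$ for every cube $J$.
\end{corollary}

\begin{proof}
Let $m_Jw=1$ and $\log\lambda=2[w]_{RH_1}+2$. Let $F$ be the union of the maximal dyadic subcubes of $J$ on which the average exceeds $\lambda$. Then $|F|\le|J|/\lambda$. Jensen's inequality on $F$ and on $J\setminus F$ gives
$$
\frac{w(F)}{w(J)}\log\lambda\le[w]_{RH_1}+\log2,
$$
so $w(F)\le w(J)/2$. Iterating in the selected cubes, we get $w(\{x\in J:w>(2^n\lambda)^k\})\le2^{-k}w(J)$. By Theorem \ref{T1}, $(2^n\lambda)^\varepsilon\le4/3$ if $c$ is small. Hence $m_J(w^{1+\varepsilon})\le\sum_{k\ge0}(4/3)^{k+1}2^{-k}=4$.
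\end{proof}

\section{Proofs.}

\subsection{Proof of the inequality in Theorem \ref{T2}}\label{s:upper}

We may assume that $J=[0,1]^n$, that $s\in L^2(J)$, and, after adding a small constant, that $s>0$ on $J$. Extend $s$ by zero and write $\|s\|$ for its $L^2$ norm. By \eqref{hyp}, $\|s\|\ge1$ and $f\le s^2$ almost everywhere. Let $d\mu=f\,dx$ on $J$, and let $d_i(x)=\min(x_i,1-x_i)$.

We first show that $\mu$ cannot lie too close to the boundary.

\begin{lemma}\label{bdry}
$\displaystyle\int\sum_{i=1}^n\log\frac1{d_i}\,d\mu\le16\|s\|^2+Cn\log2n$.
\end{lemma}

\begin{proof}
For $x$ in the interior of $J$ and $r>0$ put
$$
b_r=\#\{i:d_i<r\},\qquad \Lambda_r=\prod_{d_i<r}4\sqrt{d_i/r},\qquad Z=\int_0^\infty b_r\Lambda_r\frac{dr}r\in(0,\infty).
$$
With $\ell_j=1/(2j)$ we have
\begin{equation}\label{sumb}
\sum_i\log\frac1{d_i}=\int_0^1b_r\frac{dr}{r}\le n\log(2n+2)+\sum_{j>n}\frac{b_{\ell_j}}j.
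\end{equation}
Fix $j>n$, put $\ell=\ell_j$, and split $J$ into cubes $I$ of side $\ell$. If $x$ is uniformly distributed in $I$, the numbers $d_i/\ell$ are independent and uniform in $(k_i,k_i+1)$, for some integers $k_i\ge0$. Put
$$
b=b_\ell=\#\{i:k_i=0\},\qquad \Sigma=\sum_{k_i\ge1}\frac1{\log(1+k_i)}.
$$
Cubes with $b=0$ contribute nothing to the last sum in \eqref{sumb}. Call a cube with $b\ge1$ \emph{good} if $\Sigma\le b/28$, and \emph{bad} otherwise.

\emph{Good cubes.} We claim that $m_I(Z/\Lambda_\ell)\le8$. Write $r=u\ell$.

Let $u<1$. Only the coordinates with $t=d_i/\ell<1$ affect $\Lambda_r/\Lambda_\ell$. Each gives the factor $u^{-1/2}$ if $t<u$, and $1/(4\sqrt t)$ if $t>u$. Hence
$$
m_I(b_r\Lambda_r/\Lambda_\ell)=b\sqrt u\,\Big(\frac{1+\sqrt u}2\Big)^{b-1}.
$$
The integral of this over $(0,1)$ against $du/u$ is $4(1-2^{-b})$.

Let $u>1$. Since $b_r\le b\,2^{b_r-b}$, we have $b_r\Lambda_r/\Lambda_\ell\le b\,u^{-b/2}8^{b_r-b}$. For $k_i\ge1$, the probability that $d_i<r$ is at most $\log u/\log(1+k_i)$, by concavity of the logarithm. So
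$$
m_I(b_r\Lambda_r/\Lambda_\ell)\le b\,u^{-b/2+7\Sigma}\le b\,u^{-b/4}.
$$
The integral of this over $(1,\infty)$ against $du/u$ is $4$, and the claim follows.

By \eqref{hyp} and the Cauchy--Schwarz inequality, $\mu(I)\le8\int_Is^2\Lambda_\ell/Z$ for good $I$. For $\ell_j\le r\le\ell_{j-1}$ we have $b_r\ge b_{\ell_j}$ and $\Lambda_r\ge(1-1/j)^{n/2}\Lambda_{\ell_j}\ge\Lambda_{\ell_j}/2$. Therefore $\sum_{j>n}b_{\ell_j}\Lambda_{\ell_j}/j\le2Z$. So the good cubes contribute at most $16\|s\|^2$ to the $\mu$-integral of \eqref{sumb}.

\emph{Bad cubes.} Let $\Sigma'$ be the part of $\Sigma$ with $\log(1+k_i)\le56n$. On a bad cube $b<28\Sigma'+\frac12$, so $b\le56\Sigma'$.

Fix $x$ and $i$, so that $k_i=\lfloor2jd_i\rfloor$. The sum of $1/j$ over those $j$ with $2^q\le k_i<2^{q+1}$ is at most $2$. Thus the $i$-th coordinate contributes at most $\sum_{0\le q\le81n}2/\log(1+2^q)\le C\log2n$ to $\sum_j\Sigma'/j$. The bad cubes contribute at most $Cn\log 2n$ in all.
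\end{proof}

\subsubsection{Random grids}
Let $\omega$ be uniform in $[0,1)^n$, and translate the dyadic grid by $\omega$. In each coordinate and for each $k\ge1$ we define two families of intervals.
\begin{itemize}
\item $\mathcal A_k$ consists of the grid intervals of length $2^{-k}$ contained in $[0,1]$.
\item $\mathcal B_k$ consists of $[0,2^{-k-1}]$, $[1-2^{-k-1},1]$, and those intervals of $\mathcal A_{k+1}$ whose parent is not in $\mathcal A_k$.
\end{itemize}
A \emph{box} of level $k$ and type $S=S(K)\subset\{1,\dots,n\}$ is a product $K=\prod K_i$, with $K_i\in\mathcal B_k$ for $i\in S$ and $K_i\in\mathcal A_k$ otherwise. Halving the edges with $i\notin S$ splits $K$ into cubes of side $2^{-k-1}$, its \emph{children}. Let $g_K$ be the function on $K$ that equals $m_Is$ on each child $I$. By \eqref{hyp},
\begin{equation}\label{child}
\mu(I)\le\int_Ig_K^2\quad\text{for every child }I.
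\end{equation}
Put $p=17/8$ and $X_K=|K|\,(m_Kg_K^p)^{2/p}$.

\begin{lemma}\label{grid}
With sums over boxes of all levels,
\begin{align}
\E\sum_{S(K)=\emptyset}\Big(X_K-\int_Kg_K^2\Big)&\le\|s\|^2,\label{in}\\
\E\sum_{S(K)\ne\emptyset}26^{-|S(K)|}X_K&\le\|s\|^2.\label{out}
\end{align}
\end{lemma}

\begin{proof}
For an interval $I$, let $P_I$ and $H_I$ be the orthogonal projections of $L^2(\R)$ onto the indicator and the Haar function of $I$. Put $T_I^\rho=P_I+\rho H_I$.

Bonami's inequality \cite{Bo} states that $\|g\|_p^2\le\sum_A(p-1)^{|A|}\hat g(A)^2$ for $p\ge2$. Here $g$ is a real function on $\{\pm1\}^N$ with the uniform probability, and $\hat g(A)$ are its Walsh coefficients. Applied to $g_K$, it gives
\begin{equation}\label{bon}
X_K\le\Big\langle\Big(\bigotimes_{i\in S}P_{K_i}\otimes\bigotimes_{i\notin S}T^{9/8}_{K_i}\Big)s,\,s\Big\rangle.
\end{equation}

The expected sum of $T_I^\rho$ over all grid intervals of length $\ell=2^{-k}$ is $\ell^{-1}\int_\R T^\rho_{[t,t+\ell]}\,dt$. This is a Fourier multiplier. With $a=\ell\xi/4$ and $\sinc a=(\sin a)/a$, its symbol is
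\begin{equation}\label{symb}
\sinc^2a\,(\cos^2a+\rho\sin^2a)\le\sinc^2(a/2)\qquad\text{for }\rho\le5/4.
\end{equation}
The inequality holds because $\sinc a=\sinc(a/2)\cos(a/2)$ and $\frac14\sin^2a\le\sin^2(a/2)$.

The terms in \eqref{in} are nonnegative, so we may sum over all grid cubes in $\R^n$ of side at most $1/2$. The quantity $\int_Kg_K^2$ is the quadratic form of $\bigotimes T^1_{K_i}$. Put $\Pi(\xi)=\prod\sinc^2\xi_i$. The coordinates of $\omega$ are independent, so level $k$ contributes at most the quadratic form of the multiplier $\Pi(2^{-k-3}\xi)-\Pi(2^{-k-2}\xi)$. These multipliers telescope, which proves \eqref{in}.

For \eqref{out}, consider on $L^2[0,1]$ the nonnegative operators
$$
A_k=\E\sum_{I\in\mathcal A_k}T_I^{9/8},\qquad B_k=\E\sum_{I\in\mathcal B_k}P_I.
$$
The probability that $\mathcal A_k$ does not cover a point $t$ is
$$
\pi_k(t)=\big(1-2^k\min(t,1-t)\big)_+.
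$$
We identify functions with multiplication operators. Since $T_I^{9/8}=\frac12T_I^{5/4}+\frac12T_I^1$ and $T_I^1\le1_I$, \eqref{symb} gives $A_k\le1-\pi_k/2$.

The normalized indicators of the intervals $[0,2^{-j-1}]$ have Gram matrix $(2^{-|j-j'|/2})$, whose norm is less than $6$. Also $\pi_k\ge1/2$ on these intervals for $j\ge k$, and the same holds at the right end. So the end intervals contribute at most $12\pi_k$ to $\sum_{j\ge k}B_j$. The other intervals contribute at most $\sum_{j\ge k}(\pi_j-\pi_{j+1})=\pi_k$. Thus
$$
0\le A_k\le R_k:=1-\tfrac1{26}\sum_{j\ge k}B_j\le1,\qquad R_{k+1}=R_k+\tfrac1{26}B_k.
$$
By \eqref{bon} and independence, level $k$ contributes to \eqref{out} at most the quadratic form of
$$
\sum_{S\ne\emptyset}(\tfrac1{26}B_k)^{\otimes S}\otimes A_k^{\otimes S^c}
\le\sum_{S\ne\emptyset}(\tfrac1{26}B_k)^{\otimes S}\otimes R_k^{\otimes S^c}
=R_{k+1}^{\otimes n}-R_k^{\otimes n}.
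$$
These operators telescope as well.
\end{proof}

\subsubsection{End of the proof}
For $x$ in the interior of $J$ and $k\ge1$, take the grid cube of side $2^{-k}$ that contains $x$. Let $S_k$ be the set of coordinates in which its edge sticks out of $[0,1]$. Replace each such edge by $[0,2^{-k}]$ or $[1-2^{-k},1]$, according to the side where it sticks out. This gives cubes $I_k$ with $x\in I_{k+1}\subset I_k\subset J$. Put $\sigma_k=m_{I_k}s$, and let $\tau=\tau(x)$ be the first $k$ with $S_k=\emptyset$.

\emph{The steps $k<\tau$.} Let $K$ have the edges of $I_{k+1}$ for $i\in S_k$, and those of $I_k$ otherwise. It is a box of level $k$ and type $S_k$. Moreover $\sigma_{k+1}=g_K(x)$ and $m_Ks\le2^{|S_k|}\sigma_k$. With $\kappa=17\log26$, it follows that
\begin{equation}\label{step}
\log\frac{\sigma_{k+1}}{\sigma_k}\le(\kappa+\log2)|S_k|+\Big(\log\frac{g_K(x)}{m_Ks}-\kappa|S(K)|\Big)_+.
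\end{equation}
For any box $K$, the set $F_t=\{g_K>e^tm_Ks\}$ is a union of children, and $|F_t|\le e^{-t}|K|$. By \eqref{child} and H\"older's inequality, $\mu(F_t)\le e^{-t/17}X_K$. So the integral over $K$ of the last term in \eqref{step}, with respect to $\mu$, is at most $17\cdot26^{-|S(K)|}X_K$.

We also have $\sum_k|S_k|\le\sum_i\log_2(1/d_i)$ and $\sigma_1\le2^{n/2}\|s\|$. Sum \eqref{step} over $k<\tau$, and use \eqref{out} and Lemma \ref{bdry}. The result is
\begin{equation}\label{first}
\E\int\log^+\sigma_\tau\,d\mu\le C(\|s\|^2+n\log2n).
\end{equation}

\emph{The steps $k\ge\tau$.} The cubes $I_\tau$ partition $J$ up to a null set, and $K=I_k$ is now a box of empty type. Put $N_\tau=\sigma_\tau^2$ and
$$
N_k'=\max(N_k,\,m_Kg_K^2),\qquad N_{k+1}=\max(N'_k,\,g_K^2).
$$
Both $N_k$ and $N_k'$ are constant on $K$, and $m_Kf\le\sigma_k^2\le N_k$. Hence
$$
\int_K\log\frac{N_k'}{N_k}\,d\mu\le\int_K(N_k'-N_k)\,dx.
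$$
The function $\phi(a,b)=a\log(a/b)-a+b$ is nonnegative, and it decreases in $b$ for $b\le a$. So \eqref{child} gives
$$
\int_K\log\frac{N_{k+1}}{N_k'}\,d\mu\le\int_Kg_K^2\log^+\frac{g_K^2}{N_k'}\,dx
\le\int_K(N_{k+1}-N_k')\,dx+\int_K\phi(g_K^2,m_Kg_K^2)\,dx.
$$
By Jensen's inequality for the probability proportional to $g_K^2\,dx$, the last integral is at most
$$
\frac p{p-2}\Big(\int_Kg_K^2\Big)\log\frac{X_K}{\int_Kg_K^2}\le17\Big(X_K-\int_Kg_K^2\Big).
$$

The limit $N_\infty$ satisfies
$$
N_\infty\le\sup_{k\ge\tau}\sigma_k^2+\sum_{k\ge\tau}\big(m_{I_k}g_{I_k}^2-\sigma_k^2\big).
$$
By Doob's inequality and the orthogonality of martingale differences, $\int_JN_\infty\le5\|s\|^2$. Summing the preceding estimates over $K$ and using \eqref{in}, we obtain
$$
\E\int\log\frac{N_\infty}{\sigma_\tau^2}\,d\mu\le22\|s\|^2.
$$
Finally, $f\le s^2=\lim\sigma_k^2\le N_\infty$ almost everywhere. Together with \eqref{first} and $\|s\|\ge1$, this proves \eqref{two}. \qed

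\subsection{Proof of Lemma \ref{pair}}\label{s:pair}

This subsection applies to cubes and to balls alike. Since $G_Iu=\inf\{m_I(uh):h>0,\ G_Ih=1\}$, the geometric mean is superadditive:
\begin{equation}\label{super}
G_I(u+v)\ge G_Iu+G_Iv,\qquad G_I(u*\psi)\ge\int\psi(y)\,G_{I-y}u\,dy
\end{equation}
for every probability density $\psi$. Call $W$ a \emph{pattern} if it is $\mathbb Z^n$-periodic, bounded above and away from zero, and has mean $1$. The means and the entropy of a pattern are taken over $[0,1]^n$.

\begin{lemma}\label{hom}
Let $W$ be a pattern with $[W]_{A_\infty}<Q$ and geometric mean at least $g>0$. Let $a,b\ge0$ be bounded functions with $\inf(a+b)>0$ and
$$
\sup_I\frac{m_I(a+b)}{G_I(ga+b)}<Q.
$$
Let $J$ be any cube or ball. Then there are weights $w$, bounded above and away from zero, with $[w]_{A_\infty}<Q$, for which the averages of $w$, $\log w$ and $w\log w$ over $J$ are arbitrarily close to the corresponding averages of $a(x)W(t)+b(x)$ over $J\times[0,1]^n$. If $a$ and $b$ are periodic, so is $w$.
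\end{lemma}

\begin{proof}
By \eqref{super}, mollifying $a$ and $b$ preserves the hypotheses. So we may assume that they are uniformly continuous. Put $w(x)=a(x)W(Nx)+b(x)$, where $N$ is a large integer.

Given $\epsilon>0$, there is $r_0$, independent of $N$, with the following property. On any $I$ of diameter at most $r_0$, the weight $w$ is within a factor $1+\epsilon$ of $a_0W(Nx)+b_0$, for some constants $a_0,b_0\ge0$. By \eqref{super}, $m_Iw/G_Iw\le(1+\epsilon)^2[W]_{A_\infty}$ for these $I$. Fix $\epsilon$ so that this bound is less than $Q$.

Now let $I$ have diameter at least $r_0$. The period cells of side $1/N$ that meet $\partial I$ have total volume $O_n(|I|/(Nr_0))$. So for continuous $\Psi$,
$$
m_I\Psi(w)-m_I\Big(\int_{[0,1]^n}\Psi\big(aW(t)+b\big)\,dt\Big)\longrightarrow0\qquad(N\to\infty),
$$
uniformly in such $I$. The same holds for $J$. By \eqref{super}, $\int\log(aW(t)+b)\,dt\ge\log(ga+b)$. Hence $[w]_{A_\infty}<Q$ for large $N$.
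\end{proof}

\begin{lemma}\label{pat}
For every $Q>1$ there is a pattern with $[W]_{A_\infty}<Q$ and entropy at least $eQ-\log Q-4$.
\end{lemma}

\begin{proof}
As in \cite{BR1}, let $\gamma\in(0,1)$ solve $\gamma e^{1-\gamma}=1/Q$. Fix $\beta\in(\gamma,1)$ and put $h=\beta e^{1-\beta}\in(1/Q,1)$. For $0\le\theta\le1$,
$$
\theta+(1-\theta)\beta\le e^{-(1-\theta)(1-\beta)}=h^{-1}\,h^\theta\beta^{1-\theta}.
$$
Fix $g<h$ close to $h$, and put $\alpha=(1-\eta\beta)/(1-\eta)$. For all small $\eta>0$,
\begin{equation}\label{lad}
\max_{0\le\theta\le1}\frac{\theta\alpha+(1-\theta)\beta}{(g\alpha)^\theta\beta^{1-\theta}}<Q,
\qquad (g\alpha)^{1-\eta}\beta^\eta>g.
\end{equation}
The first inequality holds by continuity. In the second there is equality at $\eta=0$, where the logarithm of the left side has derivative $\log(h/g)>0$.

Consider the patterns with $[W]_{A_\infty}<Q$ and geometric mean at least $g$. The constant $1$ is one of them. Let $E^*$ be the supremum of their entropies; we may assume it is finite.

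Take a periodic set $U$ of density $1-\eta$. Apply Lemma \ref{hom} with $a=\alpha1_U$, $b=\beta1_{U^c}$ and $J=[0,1]^n$, and normalize the mean. By \eqref{lad}, the result is again in our class. Therefore
$$
E^*\ge(1-\eta\beta)(E^*+\log\alpha)+\eta\beta\log\beta.
$$
Solve for $E^*$, and let $\eta\to0$ and then $\beta\to\gamma$. We get
$$
E^*\ge\frac1\gamma-1+\log\gamma=\frac1\gamma+\gamma-2-\log Q\ge eQ-\log Q-3,
$$
because $eQ=e^\gamma/\gamma\le1/\gamma+1+\gamma$.
\end{proof}

To prove Lemma \ref{pair}, apply Lemma \ref{hom} to this pattern with $a=f$ and $b=v/Q$. By \eqref{cond}, $m_I(a+b)\le\frac23Q\,G_Ib$, so its hypotheses hold.

After normalization, $f(x)W(t)+v(x)/Q$ is a mixture of the probability densities $fW$ and $v/V$, in which the first has weight $(1+V/Q)^{-1}$. The entropy of a mixture of two densities is at least the weighted mean of their entropies minus $\log2$. Entropies are nonnegative, and that of $fW$ is at least $E+eQ-\log Q-4$. So we can arrange that
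$$
[w]_{RH_1}\ge\frac{E+eQ-\log Q-4}{1+V/Q}-1\ge eQ+\frac{E-eV}{1+V/Q}-\log Q-5.
$$
This proves Lemma \ref{pair}. \qed

\subsection{Proof of Theorem \ref{T3}(a) and of the optimality in Theorem \ref{T2}}

Adding a dummy variable changes nothing, and constant functions cover any bounded range of $n$. So let $n=2\nu$ with $\nu$ large. Write $x=(y,z)\in\R^\nu\times\R^\nu$ and $J=[0,1]^n$.

The variables $y$ will produce the entropy. The variables $z$ will keep $v$ small, using the fact that intervals of length $\ell$ tile $[0,1]$ only when $1/\ell$ is an integer.

Put $L=\nu^{1/3}$ and $\varphi(t)=Le^{-Lt}1_{\{t>0\}}$, and let
$$
f=(1-e^{-L})^{-\nu}\,1_J\prod_{i=1}^\nu\varphi(y_i).
$$
Then $m_Jf=1$, the normalizing factor lies in $[1,2]$, and
\begin{equation}\label{ent}
E=m_J(f\log f)\ge\nu\log L-\nu\ge\tfrac16n\log n-Cn.
\end{equation}

\emph{The scales.} The function $u(\ell)=(1-e^{-L\ell})/\ell=\int_0^Le^{-t\ell}dt$ is decreasing and log-convex. Hence
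$$
\frac12\le-(\log u)'(\ell)=\frac1\ell-\frac L{e^{L\ell}-1}\le\frac1\ell\qquad(0<\ell\le1).
$$
Define $1=\ell_0>\dots>\ell_A>0$ by $u(\ell_a)=e^{a/\nu}u(1)$, with $A$ as large as possible, and put $\ell_{A+1}=0$. Then $A\le\nu\log2L$, and the numbers $\log\ell_a$ are at least $1/\nu$ apart. For $\ell_{a+1}<\ell\le\ell_a$,
\begin{equation}\label{net}
u(\ell)\le e^{1/\nu}u(\ell_a),\qquad \ell_a-\ell\le2/\nu.
\end{equation}

\emph{A majorant for each scale.} For $0\le a\le A$ put
$$
p_a(t)=u(\ell_a)\,e^{-L\ell_a\lfloor t_+/\ell_a\rfloor}\,1_{\{t>-\ell_a\}},\qquad
q_a(t)=\exp\Big(-\beta_a\cos\frac{2\pi(t-\frac12)}{\ell_a}\Big).
$$
Here $\beta_a=\frac{\ell_a}\pi\sin\frac\pi{\ell_a}$ is the mean of the cosine over $[0,1]$. We have $p_a\le L$, $q_a\le e$, and
\begin{equation}\label{mass}
\int_0^\infty p_a=1,\qquad \int_\R p_a\le2,\qquad \int_0^1q_a\le e^{-\beta_a^2/2}.
\end{equation}
The last bound is Hoeffding's lemma: $\E e^{\lambda X}\le e^{\lambda\E X+\lambda^2/2}$ when $|X|\le1$.

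Let $\Delta=[t,t+\ell]$ with $\ell_{a+1}<\ell\le\ell_a$. If $t>-\ell$, then $p_a$ is nonincreasing on $[t,\infty)$, and so
$$
G_\Delta p_a\ge G_{[t,t+\ell_a]}p_a=u(\ell_a)e^{-Lt_+}\ge e^{-1/\nu}u(\ell)e^{-Lt_+}\ge e^{-1/\nu}m_\Delta\varphi.
$$
For any $t$, the integral of the cosine over $\Delta$ has modulus at most $\min(\ell,\ell_a-\ell)$. Hence, by \eqref{net},
$$
\log G_\Delta q_a\ge-\frac{\ell_a}{\pi\ell}\min(\ell,\ell_a-\ell)\ge-\frac2\pi(\ell_a-\ell)\ge-\frac2\nu.
$$
Now define
$$
v_0=6e^3\,1_{[-1,2]^n}\sum_{a=0}^A\ \prod_{i=1}^\nu p_a(y_i)\,q_a(z_i).
$$
If a cube $I$ of side at most $1$ overlaps $J$, the two estimates above give $3m_If\le G_Iv_0$. On every other cube $m_If\le1$. Thus
\begin{equation}\label{maj}
3\,m_If\le G_I(3+v_0)\quad\text{for all cubes }I.
\end{equation}

\emph{The size of the majorant.} By \eqref{mass}, $m_Jv_0\le6e^3\sum_ae^{-\nu\beta_a^2/2}$. We split the indices into three groups.
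\begin{itemize}
\item If $\ell_a\le1/L$, then $(1-1/e)L\le u(\ell_a)<L$. There are at most $\nu$ such indices.
\item Suppose $\ell_a>1/L$ and $|\beta_a|<1/L$. Let $j\le L+1$ be the integer nearest to $1/\ell_a$. Then $|1-j\ell_a|\le\frac\pi2|\beta_a|<2/L$. Each $j$ accounts for $O(\nu/L)$ indices, so this group has $O(\nu)$ indices.
\item The remaining terms sum to at most $(A+1)e^{-L/2}=o(1)$.
\end{itemize}
So $m_Jv_0\le Cn$. By \eqref{ent} and \eqref{maj}, the pair $f$, $s=\sqrt{3+v_0}$ proves the last assertion of Theorem \ref{T2}.

\emph{The second condition in \eqref{cond}.} We use Rubio de Francia's iteration \cite{RdF}. Let $M$ be the uncentered maximal operator over cubes, and let $r=1+1/n$. The standard weak type bound and interpolation give $\|M\|_{L^r\to L^r}\le2\cdot3^n(n+1)$. The bounds on $p_a$ and $q_a$ give
$$
\|v_0\|_r^r\le\|v_0\|_1\|v_0\|_\infty^{1/n}\le e^{Cn}.
$$
Put $\Lambda=e^{C'n}$, with a large absolute constant $C'$, and
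$$
v=3+\sum_{k\ge0}\Lambda^{-k}M^kv_0.
$$
This function is bounded. The terms with $k\ge1$ have total $L^r$ norm at most $1$, so $V=m_Jv\le Cn$. Also $Mv\le\Lambda v$, so $m_Iv\le\Lambda G_Iv$ for all $I$.

With \eqref{maj}, this gives \eqref{cond} for $Q=3\Lambda$. Since $\log Q\le Cn$ and $V/Q\le1/n$, Lemma \ref{pair} and \eqref{ent} finish the proof. \qed

\subsection{Proof of Theorem \ref{T3}(b)}

Here constants may depend on $n\ge2$, but not on the small parameter $\delta$. Let $J$ be the unit ball, and let $f$ be the multiple of $1_{\{1-\delta<|x|<1\}}$ with $m_Jf=1$. Then $f\le1/\delta$ and $E\ge\log(1/\delta)-\log n$.

Put $\alpha=1/(2en)$ and $u(x)=\big(\delta+\big||x|-1\big|\big)^{-1}$. For a large constant $\Gamma$ define
$$
v=\Gamma+\alpha u\quad\text{on }\{|x|\le1-\delta\},\qquad v=\Gamma+\Gamma u\quad\text{on }\{|x|>1-\delta\}.
$$
Then $V\le n\alpha\log(1/\delta)+O(\Gamma)$, so
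\begin{equation}\label{gain}
E-eV\ge\tfrac12\log(1/\delta)-O(\Gamma).
\end{equation}

\emph{The first condition in \eqref{cond}.} Let $I$ be a ball with center $x_0$ and radius $r$ on which $f$ does not vanish almost everywhere. If $r\ge1/4$, then $m_If\le4^n$, and $\Gamma\ge3\cdot4^n$ is enough.

Let $r<1/4$, and let $\theta$ be the proportion of $I$ that lies in $\{|x|>1-\delta\}$. Since $u\ge1/(2r+2\delta)$ on $I$, we have $G_Iv\ge\alpha\Gamma^\theta/(2r+2\delta)$. We claim that
\begin{equation}\label{cap}
m_If\le C_0\,\frac{\theta^{(n-1)/(2n)}}{r+\delta},
\end{equation}
where $C_0$ depends only on $n$. For $r\le\delta$ this follows from $m_If\le\theta/\delta$.

For $r>\delta$, put $h=\min\big(1,(|x_0|+r-1+\delta)/r\big)>0$. The set $I\cap\{|x|>1-\delta\}$ contains a ball of diameter $hr$, so $\theta\ge(h/2)^n$. Each of its points satisfies
$$
|x|\,|x_0|\,\Big|\frac x{|x|}-\frac{x_0}{|x_0|}\Big|^2=|x-x_0|^2-(|x|-|x_0|)^2\le2hr^2.
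$$
Here $|x|,|x_0|\ge1/2$. Polar coordinates give $\int_If\le C(r\sqrt h)^{n-1}$, and \eqref{cap} follows.

Because $n\ge2$, the exponent in \eqref{cap} is positive. So we can fix $\Gamma$ such that $6C_0\theta^{(n-1)/(2n)}\le\alpha\Gamma^\theta$ for all $\theta\in[0,1]$. Then $3m_If\le G_Iv$.

\emph{The second condition in \eqref{cond}.} The function $v$ is comparable to $1+u$. We check that
$$
m_I(1+u)\le C\log(1/\delta)\,\inf_I(1+u)
$$
for every ball $I$ of radius $r$.
\begin{itemize}
\item If $r\ge1/4$, then $m_Iu\le C\log(1/\delta)$.
\item If $I$ is at distance at least $r$ from the unit sphere, then $u$ varies on $I$ by a factor at most $3$.
\item Otherwise $\inf_Iu\ge1/(\delta+3r)$, while $m_Iu\le Cr^{-1}\log(1+3r/\delta)\le C\log(1/\delta)/(\delta+r)$.
\end{itemize}

Thus \eqref{cond} holds with $Q=C_1\log(1/\delta)$, and we may take $C_1$ so large that $V\le Q$. By Lemma \ref{pair} and \eqref{gain}, for all small $\delta$ there is a weight with $[w]_{A_\infty}<Q$ and
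$$
[w]_{RH_1}\ge eQ+\tfrac14\log(1/\delta)-\log Q-C\ge\Big(e+\frac1{5C_1}\Big)Q.
$$
Since $Q\to\infty$ as $\delta\to0$, the proof is complete. \qed

\end{document}
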